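\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\hG}{\hat G}
\newcommand{\hB}{\hat B}
\newcommand{\hT}{\hat T}
\newcommand{\Xss}{X^{\rm ss}}
\newcommand{\Xs}{X^{\rm s}}
\newcommand{\quot}{/\!\!/}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theoi}{Theorem}
\renewcommand{\thetheoi}{\Alph{theoi}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
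\title{K-semistability of Quotients of\\ Complete Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the complete flag variety of a complex semisimple group $\hG$, and let a connected reductive subgroup $G$ act on it. We prove that the anticanonical GIT quotient $X\quot G$, with its branch divisor, is K-semistable as soon as $X$ has a stable point. This applies to torus quotients, to $(G/B)^n\quot G$ for all $n\geq 3$, and to the quotients attached to branching problems. The proof shows that, in large characteristic, the invariant form of the Steinberg module induces a perfect pairing on the quotient.

As an application, the symmetric quotient $(\PP^1)^n\quot\SL_2$ has a K\"ahler--Einstein metric for every $n\geq 5$.
\end{abstract}

\section{Introduction}

Let $X=\hG/\hB$ be the complete flag variety of a complex semisimple group $\hG$, and let $G\subset\hG$ be connected and reductive. The anticanonical bundle $\omega_X^{-1}$ is ample and naturally linearized. It defines a quotient
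\[
\pi\colon \Xss\longrightarrow Y=\Proj\bigoplus_{m\geq0}{\rm H}^0(X,\omega_X^{-m})^G .
\]
The graded pieces of this ring are the spaces of $G$-invariants in the simple $\hG$-modules of highest weights $2m\hat\rho$, where $\hat\rho$ is the half sum of the positive roots. When $G$ is a maximal torus, $Y$ is a weight variety. When $G$ is diagonal in $\hG=G^n$, it is a moduli space of $n$-tuples of flags, and its sections count tensor product invariants.

The variety $Y$ carries a branch divisor $\Delta=\sum(1-1/e_E)E$, where $e_E$ is the ramification index of $\pi$ over the prime divisor $E$ (Lemma~\ref{lem:Delta}). The pair $(Y,\Delta)$ is log Fano. Since $X$ is K\"ahler--Einstein, one is led to the question:
\begin{center}
Is $(Y,\Delta)$ K-semistable?
\end{center}

The K\"ahler--Einstein problem for quotients of Fano manifolds goes back to Futaki \cite{Fut}. He showed that a smooth anticanonical reduction is again Fano, although the reduced metric is in general not Einstein. Braun, Greb, Langlois and Moraga \cite{BGLM} proved that GIT quotients preserve the Fano type property. K-semistability itself is not preserved: the blow-up of $\PP^2$ at a point is an anticanonical quotient of $\PP^2\times\PP^1$. To our knowledge, the published answers to the question above come from results on special classes of Fano varieties. These include toric manifolds \cite{WZ}, del Pezzo surfaces \cite{Ti,MM} and cubic threefolds \cite{LX}, which account for five and six points on a line. For related open problems on Fano moduli spaces, see \cite{XZ}.

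We answer the question for all pairs $G\subset\hG$ with a stable point.

\begin{theoi}\label{th:A}
Assume that $X$ has a stable point and that $d=\dim Y$ is positive. Then $(Y,\Delta)$ is a K-semistable log Fano pair.
\end{theoi}

K-semistability is an inequality for the integral of a volume function. We obtain it from a pointwise inequality. Set $L=-(K_Y+\Delta)$, and write $A(E)$ for the log discrepancy of a prime divisor $E$ over $Y$.

\begin{theoi}\label{th:B}
Under the same assumptions, every prime divisor $E$ over $Y$ satisfies $A(E)>0$ and
\[
\vol(L-tE)+\vol\bigl(L-(2A(E)-t)E\bigr)\leq L^d
\qquad\text{for }0\leq t\leq 2A(E).
\]
Moreover, $L^d\leq 2^d\,d!$.
\end{theoi}

By Proposition~\ref{prop:stable}, stable points exist in each of the following cases, where $B$ is a Borel subgroup of $G$:
\begin{enumerate}
\item $G$ is any torus in $\hG$;
\item $G$ is semisimple and $X=(G/B)^n$ with $n\geq3$;
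\item $G\subset G'$ are semisimple, no nonzero ideal of ${\rm Lie}\,G$ is an ideal of ${\rm Lie}\,G'$, and $X=G'/B'\times G/B$.
\end{enumerate}

One cannot replace ``K-semistable'' by ``K-polystable'' in Theorem~\ref{th:A}, even for a torus in $\SL_3$ (Section~\ref{sec:examples}). Theorem~\ref{th:B} does, however, restrict the divisors which can obstruct K-polystability. We use this for the moduli spaces of equilateral polygons.

\begin{theoi}\label{th:C}
For every $n\geq5$, the quotient $(\PP^1)^n\quot\SL_2$ with equal weights is K-polystable. It therefore has a K\"ahler--Einstein metric, in the singular sense when $n$ is even.
\end{theoi}

We do not decide whether $(G/B)^n\quot G$ is always K-polystable.

Let us describe the proof of Theorem~\ref{th:B}. In characteristic $p=2m+1$, the Cartier operator defines a bilinear form on the sections of $\omega^{-m}$. Two sections whose orders along a divisor add up to at least $p$ are orthogonal. If the form is nondegenerate, this bounds the number of sections vanishing to high order. On $X$, it is the invariant form of the Steinberg module, so it is nondegenerate. The main step, Proposition~\ref{prop:descent}, shows that nondegeneracy passes to the quotient.

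The duality given by the Frobenius trace is central to Pande's work \cite{Pa} on the Frobenius $\alpha$-invariant. Hashimoto \cite{Ha} used Steinberg modules to study Frobenius splittings of invariant rings.

\medskip
\noindent{\bf Convention.} Varieties are complex, except in Sections~\ref{sec:cartier} and~\ref{sec:descent} and when they carry the index $k$. A point is \emph{stable} if it is semistable, its isotropy group is finite, and its orbit is closed in the semistable locus.

\section{The anticanonical quotient}\label{sec:quotient}

\subsection{Invariant sections}

\begin{nota}
We assume that the stable locus $\Xs$ is not empty and that $d=\dim X-\dim G$ is positive. Set
\[
\cB=\bigoplus_{m\geq0}{\rm H}^0(X,\omega_X^{-m}),\qquad R=\cB^G=\bigoplus_{m\geq0}R_m .
\]
The variety $Y=\Proj R$ is normal of dimension $d$. Fix $m_0>0$ such that $\omega_X^{-m_0}$ descends to an ample line bundle $\cA$ on $Y$, with $R_{jm_0}={\rm H}^0(Y,\cA^j)$ for all $j\geq0$. For $0\neq s\in R_{jm_0}$, let $Z(s)$ be its divisor of zeros on $Y$. Fix also a basis $\xi_1,\dots,\xi_\ell$ of the Lie algebra $\fg$ of $G$.
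\end{nota}

Choose a nonempty smooth open subset $Y_0\subset\pi(\Xs)$ over which $\pi$ is smooth. Over $Y_0$, the fibers are orbits and the vector fields $\xi_i$ form a frame of $\ker d\pi$. We get an isomorphism
\begin{equation}\label{eq:iso}
\pi^*\omega_{Y_0}^{-1}\longrightarrow\omega_X^{-1}|_{\pi^{-1}(Y_0)},\qquad
\eta_1\wedge\dots\wedge\eta_d\longmapsto
\xi_1\wedge\dots\wedge\xi_\ell\wedge\tilde\eta_1\wedge\dots\wedge\tilde\eta_d,
\end{equation}
where $\tilde\eta_i$ is any lift of $\eta_i$. It is equivariant, because a connected reductive group acts trivially on $\bigwedge^\ell\fg$. Thus each $s\in R_m$ defines a section $\bar s$ of $\omega_{Y_0}^{-m}$, and $s\mapsto\bar s$ is an injective homomorphism of algebras. We view $\bar s$ as a rational section of $\omega^{-m}$ on every normal birational model of $Y$.

\subsection{The branch divisor}

The next proof starts from the fact that closed semistable orbits in $X$ have diagonalizable isotropy. We take this observation from Ressayre \cite{Re2}.

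\begin{lemma}\label{lem:log}
Let $E'\subset\Xss$ be a $G$-stable prime divisor. At a general point of $E'$, the fields $\xi_1,\dots,\xi_\ell$ are linearly independent in the fiber of $T_X(-\log E')$.
\end{lemma}

\begin{proof}
The divisor $E'$ contains an orbit $G.x_0$ which is closed in $\Xss$. The group $G_{x_0}$ is reductive and lies in a Borel subgroup of $\hG$. Its identity component $H$ is therefore a torus. Let $N$ be the normal space to the orbit at $x_0$. By Luna's slice theorem \cite{Lu}, $X$ near $G.x_0$ and $G\times_HN$ near its zero section have a common equivariant \'etale neighborhood. Since $\Xs$ is dense, the Lie algebra $\fh$ of $H$ acts faithfully on $N$.

The statement is \'etale local. We may thus replace $X$ by $G\times_HN$, and $E'$ by $G\times_HE''$ for an $H$-stable prime divisor $E''\subset N$. For general $z\in E''$, the logarithmic tangent space at $[1:z]$ is
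\[
\bigl(\fg\oplus T_N(-\log E'')_z\bigr)/\fh .
\]
So we have to show that $\fh\to T_N(-\log E'')_z$ is injective. In coordinates $z_i$ which diagonalize $H$, the algebra $\fh$ is a subspace of the span of the fields $z_i\,\partial/\partial z_i$. Either all $z_i$ are nonzero at $z$, or $E''$ is a coordinate hyperplane. In the first case these fields are independent in $T_zN$. In the second they form a frame of $T_N(-\log E'')$ at $z$. Both cases give the injectivity.
\end{proof}

Let $E\subset Y$ be a prime divisor. As $\pi$ is surjective and $E$ is generically Cartier, some prime divisor $E'\subset\Xss$ dominates $E$. It is $G$-stable since $G$ is connected. Let $e_E$ be the order along $E'$ of a local equation of $E$.

\begin{lemma}\label{lem:Delta}
The integer $e_E$ does not depend on $E'$, and it equals $1$ for all but finitely many $E$. Set $\Delta=\sum_E(1-1/e_E)E$. If $m_0$ divides $m$ and $0\neq s\in R_m$, then
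\[
{\rm div}(\bar s)=Z(s)+m\Delta .
\]
In particular $L=-(K_Y+\Delta)$ is $\QQ$-linearly equivalent to $\frac1{m_0}\cA$, hence ample.
\end{lemma}

\begin{proof}
At a general point of $E'$, the map $E'\to E$ is smooth. So the differential
\[
T_X(-\log E')\longrightarrow\pi^*T_Y(-\log E)
\]
is onto there. By Lemma~\ref{lem:log}, the $\xi_i$ form a frame of its kernel. Taking determinants, \eqref{eq:iso} extends to an isomorphism $\pi^*(\omega_Y^{-1}(-E))\simeq\omega_X^{-1}(-E')$ at this point. Hence
\[
e_E(\ord_E\bar s-m)=\ord_{E'}s-m=e_E\ord_EZ(s)-m .
\]
The coefficient of $E$ in ${\rm div}(\bar s)-Z(s)$ is thus $m(1-1/e_E)$. All the assertions follow.
\end{proof}

\subsection{Valuative criteria}

Let $E$ be a prime divisor on a normal projective birational model $f\colon\widetilde Y\to Y$. Put
\begin{align*}
A(E)&=1+\ord_E\bigl(K_{\widetilde Y}-f^*(K_Y+\Delta)\bigr),\\
v_E(s)&=\ord_Ef^*Z(s).
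\end{align*}
We may compute $A(E)$ with $-\frac1m{\rm div}(\bar s)$ as canonical $\QQ$-divisor on both $Y$ and $\widetilde Y$. Lemma~\ref{lem:Delta} then gives
\begin{equation}\label{eq:orders}
\ord_E\bar s=v_E(s)-mA(E)+m .
\end{equation}
For $t\geq0$, the volume
\[
\vol(L-tE)=\lim_{m\to\infty,\ m_0\mid m}\frac{d!}{m^d}\dim\{s\in R_m: v_E(s)\geq mt\}
\]
is a continuous function of $t$. Define
\[
S(E)=\frac1{L^d}\int_0^\infty\vol(L-tE)\,dt,\qquad
T(E)=\sup\{t:\vol(L-tE)>0\}.
\]
The pair $(Y,\Delta)$ is log Fano when $A(E)>0$ for all $E$. We use the following criteria, which hold for every log Fano pair.

\begin{theo}\label{th:criteria}
\begin{enumerate}
\item {\rm(Fujita \cite{Fuj}, Li \cite{Li})} The pair is K-semistable if and only if $S(E)\leq A(E)$ for all $E$.
\item {\rm(Zhuang \cite{Zh})} Let a reductive group $\Gamma$ act on the pair. If $S(E)<A(E)$ for every $\Gamma$-invariant prime divisor $E$ over $Y$, then the pair is K-polystable.
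\end{enumerate}
\end{theo}

\section{The Cartier operator}\label{sec:cartier}

This section collects standard facts, for which we refer to \cite[Sections~1.3 and~2.3]{BrKu}.

\begin{nota}
In this section and the next one, the ground field $k$ is algebraically closed of odd characteristic $p$, and $m=(p-1)/2$.
\end{nota}

Let $Z$ be a smooth variety with local \'etale coordinates $x_1,\dots,x_n$. Set $\partial=\partial_{x_1}\wedge\dots\wedge\partial_{x_n}$. A regular function $h$ has a unique expansion $h=\sum_ah_ax^a$, where $0\leq a_i<p$ and each $h_a$ is a $p$-th power. The formula
\[
C_Z(h\,\partial^{\otimes(p-1)})=h_{(p-1,\dots,p-1)}
\]
does not depend on the coordinates. It defines a map $C_Z\colon\omega_Z^{1-p}\to\cO_Z$, which is the $p$-th power of the Frobenius trace. The formula shows the following.
\begin{enumerate}
\item[(C1)] The values of $C_Z$ are $p$-th powers, and $C_Z(h^p\sigma)=h^pC_Z(\sigma)$. In particular $C_Z$ is $k$-linear.
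\item[(C2)] $C_Z$ commutes with \'etale pullback, hence with automorphisms.
\item[(C3)] $C_{Z\times Z'}(\sigma\boxtimes\sigma')=C_Z(\sigma)\,C_{Z'}(\sigma')$.
\end{enumerate}

\begin{defin}
The \emph{Frobenius form} of $Z$ is $B_Z(s,t)=C_Z(st)$, for sections $s$ and $t$ of $\omega_Z^{-m}$.
\end{defin}

If $Z$ is projective, $B_Z$ takes its values in $k$ on global sections.

\begin{lemma}\label{lem:steinberg}
If $X$ is a complete flag variety over $k$, then $B_X$ is nondegenerate on ${\rm H}^0(X,\omega_X^{-m})$.
\end{lemma}

\begin{proof}
This space is the Steinberg module, of highest weight $(p-1)\hat\rho$, and it is simple \cite[II.3.18]{Ja}. The form is invariant by (C2). It is nonzero because $X$ is Frobenius split by a product of two sections of $\omega_X^{-m}$ \cite[Theorem~2.3.1]{BrKu}. Its kernel is therefore a proper submodule, and so it is zero.
\end{proof}

\section{Descent of the Frobenius form}\label{sec:descent}

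\subsection{Restriction to a transversal}

Let a connected reductive group $G$ over $k$ act on a smooth projective variety $X$. Let $\Sigma\subset X$ be a smooth irreducible locally closed subvariety such that the action map $\mu\colon G\times\Sigma\to X$ is \'etale. Fix a nonzero left invariant section $\vartheta$ of $\omega_G^{-1}$. It is also right invariant.

For $u\in{\rm H}^0(X,\omega_X^{-j})$, define $r(u)\in{\rm H}^0(\Sigma,\omega_\Sigma^{-j})$ by
\[
(\mu^*u)|_{\{1\}\times\Sigma}=\vartheta(1)^j\otimes r(u).
\]
Since $\mu$ is equivariant, we have for all $g\in G$
\begin{equation}\label{eq:restr}
(\mu^*u)|_{\{g\}\times\Sigma}=\vartheta(g)^j\otimes r(g^{-1}u).
\end{equation}

\begin{nota}
Set $V={\rm H}^0(X,\omega_X^{-m})$. Let $V^{\fg}$ be the subspace killed by the Lie algebra of $G$. It is a $G$-submodule which contains $V^G$.
\end{nota}

\subsection{An averaging operator}

The operator below is the action of the integral of the Frobenius kernel of $G$ (compare \cite[I.8]{Ja}). We construct it directly.

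\begin{lemma}\label{lem:average}
There is a $G$-equivariant linear map $I\colon V\to V^{\fg}$ such that
\[
B_\Sigma\bigl(r(Iu),r(t)\bigr)=B_X(u,t)\qquad\text{for all }u\in V\text{ and }t\in V^G .
\]
\end{lemma}

\begin{proof}
For $f\in k[G]$, set $c(f)=C_G(f\vartheta^{p-1})$ and $\delta(f)=c(f)(1)$. By (C2), the linear map $c\colon k[G]\to k[G]$ commutes with left and right translations. So $\delta$ is invariant under conjugation. Moreover $c$ commutes with every left or right invariant vector field $\xi$. Vector fields kill $p$-th powers, so
\begin{equation}\label{eq:delta}
\delta(\xi f)=(\xi\,c(f))(1)=0 .
\end{equation}

Choose a basis $(e_i)$ of $V$. For $u\in V$, write $g^{-1}u=\sum_if_i(g)e_i$ and set
\[
Iu=\sum_i\delta(f_i)e_i .
\]
For $h\in G$ we have $g^{-1}hu=h\,(h^{-1}gh)^{-1}u$. The conjugation invariance of $\delta$ thus gives $I(hu)=h\,Iu$. Consequently $\xi\,Iu=I(\xi u)$ for $\xi\in\fg$. The coordinates of $g\mapsto g^{-1}\xi u$ are derivatives of the $f_i$ along a right invariant vector field. By \eqref{eq:delta}, $I(\xi u)=0$. Hence $Iu\in V^{\fg}$.

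Now let $t\in V^G$. By \eqref{eq:restr},
\[
\mu^*(ut)=\sum_if_i\vartheta^{p-1}\boxtimes r(e_i)r(t).
\]
Applying (C2) and (C3), we obtain an equality of functions on $G\times\Sigma$:
\[
B_X(u,t)=\sum_ic(f_i)\,B_\Sigma\bigl(r(e_i),r(t)\bigr).
\]
Its restriction to $\{1\}\times\Sigma$ is the required identity.
\end{proof}

\begin{prop}\label{prop:descent}
Assume that $B_X$ is nondegenerate on $V$ and that the $G$-module $V^{\fg}$ is semisimple. Then $B_\Sigma(r(s),r(t))$ is constant for all $s,t\in V^G$, and these constants define a nondegenerate form on $V^G$.
\end{prop}

\begin{proof}
Set $N=I(V)$. It is a submodule of $V^{\fg}$, so it is semisimple. For $t\in V^G$ and $n\in N$, put $\varphi_t(n)=B_\Sigma(r(n),r(t))$. By Lemma~\ref{lem:average}, $\varphi_t(Iu)=B_X(u,t)$. So $\varphi_t$ is a $G$-invariant linear form on $N$ with values in $k$, and it is nonzero when $t\neq0$.

An invariant linear form on a semisimple module is determined by its restriction to the invariants. Therefore $t\mapsto\varphi_t|_{N^G}$ is an injection of $V^G$ into $(N^G)^*$. But $N^G\subset V^G$. Comparing dimensions, $N^G=V^G$ and the injection is bijective. This proves both assertions.
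\end{proof}

\section{The case $X=\hG/\hB$}

We return to the setting of Section~\ref{sec:quotient} and fix a prime divisor $E$ over $Y$.

\subsection{Reduction modulo $p$}

Choose a smooth affine open subset $Y'$ of a model of $Y$, with \'etale coordinates $x_1,\dots,x_d$, such that $E\cap Y'=\{x_1=0\}$ is nonempty and $Y'\setminus E$ is an open subset of $Y_0$. Choose a smooth irreducible locally closed subvariety $\Sigma\subset\pi^{-1}(Y'\setminus E)$ on which $\pi$ is \'etale. Then $G\times\Sigma\to X$ is \'etale. Define $r$ as in Section~\ref{sec:descent}, with $\vartheta(1)=\xi_1\wedge\dots\wedge\xi_\ell$. By \eqref{eq:iso},
\begin{equation}\label{eq:compat}
r(s)=(\pi|_\Sigma)^*\bar s\qquad\text{for all }s\in R .
\end{equation}

Fix maximal tori $T\subset\hT$ of $G$ and $\hG$, and finitely many homogeneous generators $s_i$ of $R$. All these data, and the sections $\bar s_i$, are defined over a finitely generated subring $D\subset\CC$. We take the groups to be split over $D$. By Kempf's vanishing theorem, the formation of the section ring $\cB_D$ commutes with base change.

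Let $R_D\subset\cB_D$ be the $D$-algebra generated by the $s_i$, so that $R_D\otimes_D\CC=R$. We allow ourselves to invert finitely many nonzero elements of $D$. By generic freeness, we may assume that $\cO(Y'_D)/(x_1)$ and all graded pieces of $R_D$ are free over $D$. We may also assume that the smoothness, \'etaleness, irreducibility and nonemptiness stated above hold in every geometric fiber \cite[\S\S8, 9, 17]{EGA}. The homomorphism $s\mapsto\bar s$ and the identity \eqref{eq:compat} hold over $D$, hence in every fiber.

Below, $k$ is an algebraic closure of a finite residue field of $D$, of characteristic $p$. Every sufficiently large prime occurs in this way. The degree $m=(p-1)/2$ grows with $p$, so we need a base change statement in all degrees at once.

\begin{lemma}\label{lem:basechange}
After inverting one more element of $D$, the map $R_D\otimes_Dk\to\cB_k^{G_k}$ is bijective for all $k$.
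\end{lemma}

\begin{proof}
The affine quotient $q\colon\Spec\cB\to\Spec R$ is a surjective morphism of irreducible varieties, and its target is normal. As $\Xs\neq\emptyset$, its general fiber is one orbit. So there is a nonempty open subset $W\subset\Spec R$ such that $U=q^{-1}(W)$ is smooth over $W$ and $G\times U\to U\times_WU$ is surjective. These properties are constructible. We may thus assume that they hold over every $k$.

The map in the statement is injective, since $q_k$ is surjective and $R_D\otimes k$ is reduced. Let $h\in\cB_k^{G_k}$. Its two pullbacks to the reduced scheme $U_k\times_{W_k}U_k$ agree. By faithfully flat descent, $h=q_k^*h'$ for a regular function $h'$ on $W_k$. Suppose that $h'$ is not in $R_D\otimes k$. By normality, there is a point at which $1/h'$ is regular and vanishes. At any point above it, this contradicts $h\cdot q_k^*(1/h')=1$.
\end{proof}

\begin{lemma}\label{lem:semisimple}
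Set $m=(p-1)/2$ and $V={\rm H}^0(X_k,\omega^{-m})$. If $p$ is large enough, the $G_k$-module $V^{\fg}$ is semisimple.
\end{lemma}

\begin{proof}
Let $P$ be the convex hull of the restrictions to $T$ of the Weyl conjugates of $\hat\rho$. This polytope contains $0$ and does not depend on $p$. The $T$-weights of $V$ lie in $(p-1)P$.

The Frobenius kernel of $G_k$ acts trivially on $V^{\fg}$. So $V^{\fg}$ is the Frobenius twist of a $G_k$-module $M$, whose weights lie in $\frac{p-1}{p}P\subset P$. There are finitely many dominant weights $\lambda$ in $P$. For large $p$, the Weyl module, the simple module and the induced module of highest weight $\lambda$ coincide for all of them \cite[II.5.6]{Ja}. The group ${\rm Ext}^1$ from a Weyl module to an induced module vanishes \cite[II.4.13]{Ja}. Hence there are no extensions between composition factors of $M$. So $M$ is semisimple, and so is its Frobenius twist.
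\end{proof}

\begin{prop}\label{prop:perfect}
For $p$ large and $m=(p-1)/2$, the formula $(s,t)\mapsto B_{Y'_k}(\bar s,\bar t)$ defines a nondegenerate $k$-valued form on $R_{m,k}=R_{m,D}\otimes_Dk$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basechange}, $R_{m,k}=V^{G_k}$. Lemmas~\ref{lem:steinberg} and~\ref{lem:semisimple} give the hypotheses of Proposition~\ref{prop:descent}. By \eqref{eq:compat} and (C2), the rational function $B_{Y'_k}(\bar s,\bar t)$ pulls back to $B_{\Sigma_k}(r(s),r(t))$ under the dominant map $\Sigma_k\to Y'_k$.
\end{proof}

\subsection{Orders of vanishing}

\begin{nota}
For an integer $j$, set $F^j=\{s\in R_m:\ord_E\bar s\geq j\}$. Define $F^j_k\subset R_{m,k}$ in the same way on $Y'_k$.
\end{nota}

\begin{lemma}\label{lem:count}
Let $p=2m+1$ be a large prime. Then $\dim R_m\leq p^d$, and
\[
\dim F^i+\dim F^j\leq\dim R_m\qquad\text{whenever }i+j\geq p .
\]
\end{lemma}

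\begin{proof}
The coordinates $x_1,\dots,x_d$ trivialize $\omega_{Y'_D}$. Thus $s\mapsto\bar s$ induces a $D$-linear map
\[
R_{m,D}\longrightarrow\cO(Y'_D)[x_1^{-1}]\big/x_1^j\,\cO(Y'_D).
\]
Its target is free, being an increasing union of successive extensions of the free module $\cO(Y'_D)/(x_1)$. Its kernels after base change to $\CC$ and to $k$ are $F^j$ and $F^j_k$. The rank of a matrix can only drop under specialization, so $\dim F^j\leq\dim F^j_k$.

Let $s\in F^i_k$ and $t\in F^j_k$ with $i+j\geq p$. Then $\bar s\bar t=x_1^p\sigma$ with $\sigma$ regular on $Y'_k$. By (C1), the constant $B_{Y'_k}(\bar s,\bar t)$ equals $x_1^p\,C_{Y'_k}(\sigma)$. It vanishes on the nonempty set $\{x_1=0\}$, so it is zero. Hence $F^i_k$ and $F^j_k$ are orthogonal for the nondegenerate form of Proposition~\ref{prop:perfect}. This gives the second inequality.

Let $K$ be the function field of $Y'_k$. The rational sections of $\omega^{-m}$ form a vector space of dimension $p^d$ over $K^p$, on which $B_{Y'_k}$ is $K^p$-bilinear. A basis of $R_{m,k}$ has an invertible Gram matrix, so it is linearly independent over $K^p$. This gives the first inequality.
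\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Let $a,b\geq0$ satisfy $a+b>2A(E)$. By Dirichlet's theorem, there are arbitrarily large primes $p=2m+1$ with $m_0\mid m$. For such a prime, set
\[
i=\lceil m(a-A(E)+1)\rceil,\qquad j=\lceil m(b-A(E)+1)\rceil .
\]
By \eqref{eq:orders}, $F^i=\{s:v_E(s)\geq ma\}$ and $F^j=\{s:v_E(s)\geq mb\}$. We have $i+j>2m$, so Lemma~\ref{lem:count} applies. Multiplying by $d!/m^d$ and letting $p$ tend to infinity, we get
\[
\vol(L-aE)+\vol(L-bE)\leq L^d .
\]
By continuity, this holds as soon as $a+b\geq2A(E)$. It is false for $a=b=0$, so $A(E)>0$. Taking $a=t$ and $b=2A(E)-t$ gives the stated inequality. Finally, $\dim R_m\leq(2m+1)^d$ gives $L^d\leq2^dd!$ in the limit.
\end{proof}

\subsection{K-semistability and the case of equality}

\begin{prop}\label{prop:equality}
Every prime divisor $E$ over $Y$ satisfies $T(E)\leq2A(E)$ and $S(E)\leq A(E)$. If $T(E)<2A(E)$, then $S(E)<A(E)$.
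\end{prop}

\begin{proof}
Theorem~\ref{th:B} at $t=0$ gives $\vol(L-2A(E)E)=0$, so $T(E)\leq2A(E)$. Integrating the inequality of that theorem over $[0,2A(E)]$ then gives $2S(E)\leq2A(E)$.

Since $L$ is ample, $\vol(L-tE)<L^d$ for every $t>0$ \cite[Theorem~A]{FKL}. If $T(E)<2A(E)$, the inequality of Theorem~\ref{th:B} is therefore strict for $0<t<2A(E)-T(E)$. The integrated inequality is then strict too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
By Lemma~\ref{lem:Delta}, $\Delta$ is effective and $-(K_Y+\Delta)$ is ample. By Theorem~\ref{th:B}, all log discrepancies are positive. So the pair is log Fano. It is K-semistable by Proposition~\ref{prop:equality} and Theorem~\ref{th:criteria}.
\end{proof}

\section{About the hypotheses}

\subsection{Existence of stable points}

For a one parameter subgroup $\lambda$ of $T$, set
\[
w(\lambda)=\sum_{\alpha>0}|\langle\alpha,\lambda\rangle|,\qquad
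\hat w(\lambda)=\sum_{\hat\alpha>0}|\langle\hat\alpha,\lambda\rangle|,
\]
where the sums run over the positive roots of $G$ and of $\hG$. The next proof uses the dominant pairs of Ressayre \cite{Re1} and the computation of the weight of a Jacobian due to Belkale and Kumar \cite{BK}.

\begin{prop}\label{prop:stable}
If $\hat w(\lambda)>2w(\lambda)$ for all $\lambda\neq0$, then $X$ has a stable point. This condition holds in the three cases listed in the introduction.
\end{prop}

\begin{proof}
Let $\lambda\neq0$, and let $C$ be a component of its fixed locus in $X$. Let $C^+$ be the set of $x$ such that $\lim_{t\to0}\lambda(t)x\in C$. Write $w_+$ and $-w_-$ for the sums of the positive and of the negative weights of $\lambda$ on $T_xX$, for $x\in C$. Then $w_++w_-=\hat w(\lambda)$.

Suppose that no point is stable. By the Hilbert--Mumford criterion \cite{GIT}, $X$ is covered by the countably many constructible sets $G.C^+$ for which $w_+\leq w_-$. One of them is dense, and we fix the corresponding $\lambda$ and $C$.

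Take the open cell centered at a $\hT$-fixed point of $C$, with linear coordinates which diagonalize $\hT$. Let $z_1,\dots,z_c$ be the coordinates satisfying $z_i(\lambda(t)x)=t^{-a_i}z_i(x)$ with $a_i>0$. Their common zero set $\Omega$ is dense and open in $C^+$, and $\sum a_i=w_-$. By generic smoothness, $\fg.x+T_x\Omega=T_xX$ for some $x\in\Omega$. So there are linearly independent $\lambda$-eigenvectors $\eta_1,\dots,\eta_c$ in $\fg$, of weights $-b_1,\dots,-b_c$, such that $J=\det(\eta_jz_i)$ does not vanish at $x$. We have
\[
J(\lambda(t)x)=t^{\sum b_j-\sum a_i}J(x).
\]
As $\lambda(t)x$ has a limit in the cell, $w_-\leq\sum b_j\leq w(\lambda)$. Thus $\hat w(\lambda)\leq2w_-\leq2w(\lambda)$, contrary to the assumption.

For a torus, $w=0$. For $X=(G/B)^n$, we have $\hat w=nw$. In the third case, $\hat w(\lambda)-2w(\lambda)$ is the sum of the positive weights of $\lambda$ on $\fg'/\fg$, where $\fg'={\rm Lie}\,G'$. This module is self-dual, so the sum vanishes only if $\lambda$ acts trivially on it. The kernel of the action of $\fg$ on $\fg'/\fg$ is an ideal of $\fg$ which commutes with an invariant complement of $\fg$. It is thus an ideal of $\fg'$, and it is zero by assumption.
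\end{proof}

\subsection{Two examples}\label{sec:examples}

\emph{Theorem~\ref{th:A} fails for partial flag varieties.} The anticanonical polytope of $\PP^2\times\PP^1$ is given by $u_1,u_2\geq-1$, $u_1+u_2\leq1$ and $|u_3|\leq1$. Its section by the plane $u_1=u_3$ is the polytope of an anticanonical quotient by $\CC^*$. This section is the anticanonical polygon of the blow-up of $\PP^2$ at a point, which is K-unstable.

\medskip
\emph{The quotient need not be K-polystable.} Let $G=\{{\rm diag}(t,1,t^{-1})\}\subset\SL_3$ act on
\[
X=\{x_1y_1+x_2y_2+x_3y_3=0\}\subset\PP^2\times\check\PP^2 .
\]
No root is trivial on $G$, so $\Xss=\Xs$. The nontrivial elements of $G$ have fixed loci of dimension at most one, so $\Delta=0$. The invariants whose two degrees are equal are generated by
\[
a=x_1y_1,\qquad b=x_2y_2,\qquad z=x_1x_3y_2^2,\qquad z'=y_1y_3x_2^2 .
\]
Hence $Y$ is the fiber at $\varepsilon=1$ of the test configuration
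\[
\{zz'+ab^2(a+\varepsilon b)=0\}\subset\PP(1,1,2,2)\times\CC .
\]
The central fiber is the quotient of $\PP^1\times\PP^1$ by the involution $(u,v)\mapsto(-u,-v)$. It is K\"ahler--Einstein, so the Futaki invariant vanishes. It has four singular points, whereas $Y$ has three. Thus $Y$ is K-semistable but not K-polystable. This agrees with the classification of quartic del Pezzo surfaces in \cite{MM}.

\section{Application to points on the line}

In this section $G=\SL_2$ and $X=(\PP^1)^n$, with $n\geq5$. A point is stable when fewer than $n/2$ of its coordinates coincide, and ${\rm PGL}_2$ acts freely on $\Xs$. So $\pi(\Xs)$ is smooth and $\pi$ is smooth on $\Xs$. For odd $n$, we have $\Xss=\Xs$. For even $n$, the set $\Xss\setminus\Xs$ has codimension $n/2-1\geq2$. It maps onto $\frac12\binom n{n/2}$ points, which the symmetric group $\mathfrak S_n$ permutes transitively. In both cases $\Delta=0$.

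\begin{lemma}\label{lem:polygon}
If the prime divisor $E$ over $Y$ is $\mathfrak S_n$-invariant, then
\[
T(E)\leq\frac{2n}{n+1}A(E).
\]
\end{lemma}

\begin{proof}
The center of $E$ on $Y$ is irreducible and $\mathfrak S_n$-stable, so it meets $\pi(\Xs)$. If it were contained in the image of one diagonal $\{x_i=x_j\}$, it would be contained in the images of all of them. This is impossible, since the fibers over $\pi(\Xs)$ are orbits of stable points. So the center contains $y=\pi(x)$ for some $x$ with distinct coordinates.

Let $0\neq s\in R_m$ with $m_0\mid m$, and set $\sigma=\prod_{\tau\in\mathfrak S_n}\tau s$. Then $v_E(\sigma)=n!\,v_E(s)$. The section $\sigma$ is a symmetric $G$-invariant polynomial in $n$ vectors of $\CC^2$, of degree $N=2m\,n!$ in each. It is therefore the pullback of a $G$-invariant form $Q$ of degree $N$ under the symmetrization map
\[
X\longrightarrow\PP({\rm Sym}^n\CC^2)=\PP^n .
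\]
This map is \'etale at $x$, and $\pi$ is smooth at $x$. So the multiplicity $\nu$ of $Z(\sigma)$ at $y$ equals the multiplicity of $Q$ at the image of $x$.

The module ${\rm Sym}^n\CC^2$ is simple, so the orbit of this image spans $\PP^n$. Take $n+1$ independent points of the orbit as coordinate points. The form $Q$ has multiplicity $\nu$ at each of them, so it has degree at most $N-\nu$ in each variable. Hence $N\leq(n+1)(N-\nu)$, that is, $\nu\leq\frac n{n+1}N$.

At a smooth point, a divisor of multiplicity $\nu$ has log canonical threshold at least $1/\nu$ \cite[Proposition~9.5.13]{La}. Since the center of $E$ contains $y$, we get $v_E(\sigma)\leq\nu A(E)$. Thus $v_E(s)\leq\frac{2n}{n+1}\,mA(E)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
By Lemma~\ref{lem:polygon} and Proposition~\ref{prop:equality}, $S(E)<A(E)$ for every $\mathfrak S_n$-invariant prime divisor $E$ over $Y$. By Theorem~\ref{th:criteria}, $Y$ is K-polystable. A K-polystable Fano variety has a possibly singular K\"ahler--Einstein metric by the Yau--Tian--Donaldson correspondence, in the form completed in \cite{LXZ}.
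\end{proof}

\end{document}
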